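\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\reach}{Reach}
\newcommand{\twosphere}{\textsc{2-dim-sphere}\xspace}
\newcommand{\gridtiling}{\textsc{Grid Tiling}\xspace}

\title{Finding a 2-sphere in a simplicial complex embedded in a 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burton, Cabello, Kratsch and Pettersson showed how to find a 2-sphere with at most $k$ triangles in a simplicial complex of size $n$ in time $2^{\Oh(k)}n^{\Oh(\sqrt k)}$, proved that the problem is $\mathsf{W[1]}$-hard, and asked about complexes embedded in $\RR^3$. We give a deterministic $2^{\Oh(k)}n^{\Oh(1)}$ time algorithm for complexes embedded in $\RR^3$ or in any other 3-manifold. Assuming ETH, the dependence on $k$ is optimal already in $\RR^3$, where the problem is $\mathsf{NP}$-hard. In $\RR^4$ the exponent $\sqrt k$ is still needed, even when all vertex links are planar. The algorithm extends from the sphere to every fixed closed surface.
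\end{abstract}

\section{Introduction}

A standard way to understand a three-dimensional space is to look for surfaces inside it and to cut along them. Spheres come first, since they split a 3-manifold into its prime summands. When the space is given as a simplicial complex, the most concrete surfaces are those assembled from triangles of the complex. It is easy to check whether a given set of triangles forms a sphere, but hard to find such a set. The known proof of parameterized hardness uses complexes that do not fit in three dimensions. This paper determines what happens when they do.

\subparagraph*{Our work.}
We study the following problem of Burton, Cabello, Kratsch and Pettersson~\cite{BCKP}. Throughout, $n$ is the number of simplices of $\K$.

\begin{quote}
\twosphere\\
\textbf{Input:} A 2-dimensional simplicial complex $\K$ and an integer $k$.\\
\textbf{Question:} Is some subcomplex of $\K$ with at most $k$ triangles homeomorphic to the 2-sphere?
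\end{quote}

Burton et al.\ solve it in time $2^{\Oh(k)}n^{\Oh(\sqrt k)}$. They show that it is $\mathsf{W[1]}$-hard and that the Exponential Time Hypothesis (ETH) excludes time $f(k)n^{o(\sqrt k)}$. They leave open its complexity for complexes embedded in $\RR^3$, and note that every 2-complex embeds in $\RR^5$. We settle the ambient dimensions 3 and 4. First, their lower bound survives in $\RR^4$, even for complexes that embed in $\RR^3$ near each of their points.

\begin{theorem}\label{thm:four}
The \twosphere problem is $\mathsf{W[1]}$-hard and, unless ETH fails, has no $f(k)n^{o(\sqrt k)}$-time algorithm for any computable $f$, even if $\K$ is given as a geometric complex in $\RR^4$ and all its vertex links are planar.
\end{theorem}

In $\RR^3$ the problem is still hard in the classical sense.

\begin{theorem}\label{thm:three}
It is $\mathsf{NP}$-hard to decide whether a geometric 2-complex in $\RR^3$ has a subcomplex homeomorphic to the 2-sphere. Unless ETH fails, this cannot be decided in time $2^{o(n)}$.
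\end{theorem}

Taking $k=n$, we see that ETH excludes time $2^{o(k)}n^{\Oh(1)}$, and even $2^{o(k)}n^{\Oh(\sqrt k)}$, for \twosphere in $\RR^3$. Our main result is a matching algorithm. It removes $k$ from the exponent of $n$, and it does so in every 3-manifold.

\begin{theorem}\label{thm:main}
For complexes embedded in a 3-manifold, the \twosphere problem can be solved deterministically in time $2^{\Oh(k)}n^{\Oh(1)}$.
\end{theorem}

The manifold may vary with the input, and the constants do not depend on it. The algorithm only needs to know how the triangles are arranged around the edges and vertices. If $\K$ is promised to embed in some orientable 3-manifold, such as $\RR^3$, no embedding has to be supplied; see Section~\ref{sec:background}.

The method is not limited to spheres. Recall that the Euler genus of a closed surface $S$ is $2-\chi(S)$.

\begin{theorem}\label{thm:genus}
Given a 2-complex embedded in a 3-manifold, an integer $k$, and a closed surface of Euler genus $g$, one can decide in time $(2^kn)^{\Oh(g+1)}$ whether some subcomplex with at most $k$ triangles is homeomorphic to that surface. Unless ETH fails, this problem has no $f(k)n^{o(g/\log g)}$-time algorithm.
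\end{theorem}

\subparagraph*{Related work.}
$\mathsf{NP}$-hardness for unrestricted complexes is due to Ivanov~\cite{Ivanov}. Black, Blaser, Nayyeri and V{\aa}gset~\cite{BBNV} find a prescribed connected surface in time $2^{\Oh(w\log w)}n^{\Oh(1)}$, where $w$ is the treewidth of the Hasse diagram; this parameter is unbounded for complexes in $\RR^3$. For the parameter $k$ we know of no earlier bound for embedded complexes better than the general one of~\cite{BCKP}. In $\RR^3$ a closed surface is a cut in the graph dual to $\K$, and single-exponential algorithms for counting small cuts were found recently by Anand, Kipouridis and W\k{e}grzycki~\cite{AKW} and by Kumabe~\cite{Kumabe}. We do not use this duality, since a sphere in a general 3-manifold need not separate.

Our algorithm borrows from Haken's theory of normal surfaces~\cite{Haken} the encoding of a surface by an integer vector and the cut-and-paste sum of two surfaces. The use of linear programming to look for normal spheres goes back to Casson (see~\cite{Barchechat}), and Agol, Hass and Thurston~\cite{AHT} handle exponentially large normal surfaces through maps between intervals. Burton and He~\cite{BH} prove hardness results for normal surfaces. Unlike a subcomplex, a normal surface may visit a cell many times. Our reductions all use the device from~\cite{BCKP} of making two sheets incompatible by pinching them together at a vertex, and Theorem~\ref{thm:four} refines the reduction given there.

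\subparagraph*{Organization.}
Section~\ref{sec:background} fixes notation and states the results we rely on. Theorems~\ref{thm:four} and~\ref{thm:three} are proved in Section~\ref{sec:hardness}, Theorem~\ref{thm:main} in Section~\ref{sec:algorithm}, and Theorem~\ref{thm:genus} in Section~\ref{sec:genus}. Section~\ref{sec:conclusion} lists some open problems.

\section{Background and notation}\label{sec:background}

We write $[N]=\{1,\dots,N\}$ and assume $k\le n$.

\subparagraph*{Topological background.}
Complexes are finite, simplicial and of dimension at most 2. Embeddings are piecewise linear, and a \emph{geometric} complex has straight simplices and rational coordinates. A \emph{closed surface} is a compact connected 2-manifold without boundary. We write $\K[A]$ for the subcomplex induced by a vertex set $A$. We view the \emph{link} of a vertex $v$ as the graph whose nodes are the edges at $v$, in which each triangle at $v$ joins its two edges at $v$.

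A \emph{thickening} of $\K$ consists of a sphere $\Sigma_v$ for each vertex $v$, a disk $D_e$ for each edge $e$, and an interval $I_t$ for each triangle $t$, arranged as follows.
\begin{itemize}
\item The intervals $I_t$ with $t\supset e$ are placed disjointly on $\partial D_e$.
\item The disks $D_e$ with $e\ni v$ are placed disjointly on $\Sigma_v$.
\item If $t$ has the edges $e,e'$ at $v$, then a band $[0,1]\times I_t$ in $\Sigma_v$ joins the copy of $I_t$ on $\partial D_e$ to the copy on $\partial D_{e'}$. The bands are disjoint and meet the disks only at their ends.
\end{itemize}
An embedding in a 3-manifold gives a thickening: a regular neighborhood of $\K$ consists of a ball around each vertex, bounded by $\Sigma_v$, a cylinder with cross-section $D_e$ along each edge, and a plate with cross-section $I_t$ along each triangle. Subcomplexes inherit thickenings.

A thickening is stored by listing the cyclic order and the directions of the intervals on each $\partial D_e$. This is the form in which Theorems~\ref{thm:main} and~\ref{thm:genus} take the embedding. It can be read off from a geometric complex in $\RR^3$, or from a triangulated 3-manifold that has $\K$ as a subcomplex. If $\K$ embeds in an orientable 3-manifold, a thickening can also be computed from $\K$ alone in polynomial time. Indeed, what is needed is a plane embedding of each link such that the rotations at the two ends of every edge of $\K$ are opposite. Fulek and T\'oth~\cite{FT} test for such embeddings in polynomial time, and the algorithm of Bl\"asius, Fink and Rutter~\cite{BFR,FR} constructs them.

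\subparagraph*{Parameterized complexity.}
We refer to~\cite{book} for $\mathsf{W[1]}$, ETH and tree decompositions. A tree decomposition of a complex is one of its 1-skeleton. By the sparsification lemma~\cite{IPZ}, ETH implies that \textsc{3-SAT} cannot be solved in time $2^{o(m)}$, where $m$ is the number of variables plus clauses. We use two further tools.

\begin{proposition}[Naor, Schulman and Srinivasan~\cite{NSS}]\label{prop:nss}
Given $b\le N$, each of the following can be constructed in time $2^{\Oh(b)}N^{\Oh(1)}$:
(a) a family of strings in $\{0,1\}^N$ that shows every pattern on every set of at most $b$ positions;
(b) a family of maps $[N]\to[b]$ such that on every $b$-element subset some member is injective.
\end{proposition}

Given a linear order on the nodes of a graph, let $\reach_r(u)$ be the set of nodes earlier than $u$ that are joined to $u$ by a path of length at most $r$ whose inner nodes are all later than $u$.

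\begin{proposition}[van den Heuvel et al.~\cite{HOQRS}]\label{prop:order}
For a planar graph one can compute in polynomial time a linear order such that $|\reach_r(u)|\le 8(2r+1)$ for all nodes $u$ and all $r\ge1$.
\end{proposition}

This is the order that~\cite[Sections 3 and 4]{HOQRS} builds for graphs without a $K_5$ minor. The construction uses repeated breadth-first search and does not depend on $r$.

\section{Hardness of 2-dim-sphere for embedded complexes}\label{sec:hardness}

Both reductions use two simple observations. If an edge lies in exactly two triangles of $\K$, then a closed surface in $\K$ contains both or neither. Also, the link of a vertex in a closed surface cannot contain two distinct cycles.

\subsection{Complexes in four dimensions}

We reduce from the following problem. It is $\mathsf{W[1]}$-hard with respect to $\kappa$ and, unless ETH fails, has no $f(\kappa)N^{o(\kappa)}$-time algorithm; this is due to Marx, see~\cite[Chapter 14]{book}.

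\begin{quote}
\gridtiling\\
\textbf{Input:} Integers $N,\kappa$ and sets $S_{i,j}\subseteq[N]^2$ for $i,j\in[\kappa]$.\\
\textbf{Question:} Can the variables $a_1,\dots,a_\kappa,b_1,\dots,b_\kappa$ be given values in $[N]$ such that $(a_i,b_j)\in S_{i,j}$ for all $i,j$?
\end{quote}

Triangulate the square $[0,5\kappa+5]^2$ by the unit grid with one diagonal in each cell, and add a cone over its boundary. This gives a sphere $T_0$. Each vertex $p$ \emph{carries} a set $\var(p)$ of variables. For $5\le s\le5\kappa$, the grid point $(s,5i)$ carries $a_i$ and the grid point $(5j,s)$ carries $b_j$. The nine grid points within $\ell_\infty$-distance 1 of $(5j,5i)$ carry both $a_i$ and $b_j$. Nothing else is carried. For a simplex $\sigma$, let $\var(\sigma)$ be the union of the sets of its vertices.

Next, subdivide each triangle $\tau$ of $T_0$ into nine: put a smaller triangle inside, fill the ring between the two with six triangles, and cone the inner one from its center. The corners of the inner triangle carry $\var(\tau)$, and the center carries nothing. Call the result $T$. For every vertex $p$ of $T$:
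\begin{enumerate}
\item[(i)] $p$ and its neighbors together carry at most one $a_i$ and at most one $b_j$;
\item[(ii)] the sets $\var(q)\setminus\var(p)$, over the neighbors $q$ of $p$, form a chain.
\end{enumerate}
Property (i) follows from the spacing. Given (i), property (ii) could fail only at a grid point $p$ that carries nothing and has neighbors in $T_0$ carrying exactly $\{a_i\}$ and exactly $\{b_j\}$. But a point with such neighbors is within distance 1 of $(5j,5i)$, so it carries both.

An assignment of values in $[N]$ to some variables is \emph{admissible} if $(a_i,b_j)\in S_{i,j}$ whenever both are assigned. For each simplex $\sigma$ of $T$ and each admissible assignment $\alpha$ to $\var(\sigma)$, let $\K$ contain the simplex $\{(p,\alpha|_{\var(p)}) : p\in\sigma\}$. Let $k=\Oh(\kappa^2)$ be the number of triangles of $T$.

\begin{lemma}\label{lem:grid}
If the \gridtiling instance has a solution, then $\K$ contains a sphere with $k$ triangles. Otherwise $\K$ contains no sphere.
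\end{lemma}
\begin{proof}
The restrictions of a solution give a copy of $T$. Conversely, let $S\subseteq\K$ be a sphere. A triangle $\tau$ of $T_0$ and an admissible assignment to $\var(\tau)$ give a \emph{sheet} of nine triangles. The inner edges of a sheet lie in no other sheet, so $S$ is a union of sheets. All sheets over $\tau$ share their center, so $S$ has at most one of them. As $S$ has no boundary, each of its sheets is continued across each side by a sheet over the adjacent triangle. Hence $S$ has exactly one sheet over each triangle of $T_0$. Going around a vertex $p$ of $T_0$, we see that these sheets agree on $\var(p)$. The vertices carrying a given variable induce a connected subgraph, so each variable receives a single value. Admissibility at the points $(5j,5i)$ shows that these values form a solution.
\end{proof}

\begin{lemma}\label{lem:realize}
The complex $\K$ has a geometric realization in $\RR^4$, computable in polynomial time, and its vertex links are planar.
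\end{lemma}
\begin{proof}
Realize $T$ with the square in $\RR^2\times\{(0,0)\}$ and the apex of the cone at $(0,0,-1,0)$. Put the vertex $(p,\alpha)$ at $p+(0,0,\alpha(a),\alpha(b))$, where $a,b$ are the variables of the two kinds at $p$ and a missing variable counts as 0. The cone carries no variables and, away from the square, has negative third coordinate. Now let $z$ lie in the relative interior of a simplex $\sigma$ in the square. The point above $z$ with assignment $\alpha$ goes to $(z,\mu\alpha(a),\mu'\alpha(b))$. Here $\mu,\mu'\ge0$ depend only on $z$, and each is positive if the corresponding variable is in $\var(\sigma)$. Thus the image determines $z$ and $\alpha$, and the map is injective.

The link of $(p,\alpha)$ projects to the cycle $Z$ of neighbors of $p$. By (i) and (ii), there are variables $u,u'$ such that every set $\var(q)\setminus\var(p)$ is $\emptyset$, $\{u\}$ or $\{u,u'\}$. Draw the neighbor $(q,\beta)$ on the cylinder $Z\times\RR$ above $q$ at height $(N+1)\beta(u)+\beta(u')$, again counting missing variables as 0, and draw the edges straight. Over any edge of $Z$, the height at one end is a nondecreasing function of the height at the other. So there are no crossings.
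\end{proof}

The construction takes polynomial time and $k=\Oh(\kappa^2)$. Theorem~\ref{thm:four} follows from Lemmas~\ref{lem:grid} and~\ref{lem:realize}.

\subsection{Complexes in three dimensions}

Take a 3-CNF formula with $m$ variables and clauses in total. We place unit cubes of the integer grid between the planes $z=0$ and $z=1$. Each literal $\ell$ gets a cube $Q_\ell$. Each clause gets three cubes $Q_1,Q_2,Q_3$ forming an L with corner $Q_2$, so that $Q_1$ and $Q_3$ share only a vertical edge. Apart from this the cubes are disjoint. They stand in the interior of the top face of a large box $B$.

We \emph{pair} $Q_\ell$ with $Q_{\neg\ell}$. For a clause $\ell_1\vee\ell_2\vee\ell_3$ we pair its cubes $Q_1,Q_2,Q_3$ with $Q_{\ell_1},Q_{\neg\ell_2},Q_{\ell_3}$, respectively. A set $X$ of cubes is \emph{valid} if it contains exactly one cube of each pair and no clause has $Q_1,Q_3\in X$ and $Q_2\notin X$. Reading $Q_\ell\in X$ as ``$\ell$ is true'', we see that a valid set exists if and only if the formula is satisfiable.

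Start with the union of $\partial B$ and the boundaries of the cubes. To \emph{tie} two squares, remove a small triangle from the interior of each, and cone the boundaries of both holes to a common new apex. Each square remains a disk, but no closed surface contains both. For every pair of cubes we tie their tops, and we tie their bottoms. We also tie the top of each cube to its own bottom. This defines $\K$.

The ties can be realized without further intersections. For the tie inside a cube, use triangles around the centers of the two squares, with the center of the cube as apex. For the $j$th pair, choose new points $p_j,q_j$ inside the two tops. Join them by segments to an apex $(i,i^2,i^3)$, $i\ge2$, that lies on no plane spanned by $p_j$ or $q_j$ and an earlier segment. A plane contains at most three such points, so some $i=\Oh(m)$ works, and the resulting two-segment paths are disjoint. Reflect them in $z=1/2$ to serve the bottoms, and take $B$ large enough to contain the reflections. Cones over sufficiently small triangles around the endpoints of the paths now meet only as intended, and coordinates of polynomial bit-size suffice. Triangulating the flat faces without new vertices gives $n=\Oh(m)$.

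\begin{lemma}\label{lem:cubes}
The complex $\K$ contains a sphere if and only if there is a valid set of cubes.
\end{lemma}
\begin{proof}
We regard $\partial B$ and $\partial Q$, with their modified squares, as 2-cycles of $\K$ over $\ZZ_2$. If $X$ is valid, its cubes form disjoint prisms over disks standing on $B$, so their union with $B$ is a ball. Its boundary contains no two tied squares. Hence $\partial B+\sum_{Q\in X}\partial Q$ is a sphere.

Conversely, let $S$ be a sphere, and let $B_0$ be $\partial B$ without the bottoms of the cubes. Then $S$ is a union of whole squares and possibly $B_0$. Let $X$ be the set of cubes whose top is in $S$. Put $\varepsilon=1$ if $B_0\subseteq S$ and $\varepsilon=0$ otherwise. The cycle $S+\varepsilon\partial B+\sum_{Q\in X}\partial Q$ contains neither $B_0$ nor a top. It contains no vertical square, whose upper edge would be a boundary edge. So it consists of bottoms only, and is therefore empty.

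If $\varepsilon=0$, then $S$ contains the top and the bottom of some cube, which are tied. So $\varepsilon=1$, and $S$ contains the tops of the cubes in $X$ and the bottoms of all others. The ties force $X$ to contain exactly one cube of each pair. If a clause had $Q_1,Q_3\in X$ and $Q_2\notin X$, then the edge $Q_1\cap Q_3$ would lie in four triangles of $S$. Thus $X$ is valid.
\end{proof}

Since $n=\Oh(m)$, Lemma~\ref{lem:cubes} proves Theorem~\ref{thm:three}.

\section{A tight algorithm for complexes in 3-manifolds}\label{sec:algorithm}

The algorithm of~\cite{BCKP} runs over a tree decomposition of the unknown sphere $S$ and tries all $n^{\Oh(\sqrt k)}$ images of each bag. We use a different decomposition, whose bags may be large but have few possible images. Linear programming gives one generic normal surface $F$ running alongside $\K$. It may have exponentially many sheets, but a walk on it with prescribed turns has only polynomially many projections to $\K$. The curves in which $F$ meets $S$ cut $S$ into regions, which form a tree. We show that each region can be traced by a walk on $F$, and that only $2^{\Oh(k)}$ sequences of turns are needed.

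Unless stated otherwise, the lemmas of this section apply to all closed surfaces. Fix a thickening of $\K$. On each $\partial D_e$ choose a direction and a \emph{base point} outside the intervals. This orders the points of $\partial D_e$, and hence the triangles at $e$, linearly.

\subsection{Markings}

A \emph{marking} specifies for each vertex $v$ an integer $\ell(v)\ge3$ and a \emph{label} $\lambda_v(e)\in\ZZ_{\ell(v)}$ for every edge $e\ni v$. It also gives each triangle a \emph{type}, \emph{opening} or \emph{closing}, at each of its edges. We require the following.
\begin{enumerate}
\item[(M1)] The two edges at $v$ of any triangle have labels $i$ and $i+1$ for some $i$. In the link of $v$ we direct the triangle from the first to the second.
\item[(M2)] At each node $e$ of the link of $v$, the opening triangles are either exactly the incoming ones or exactly the outgoing ones.
\end{enumerate}
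A \emph{wheel} at $v$ is a directed cycle of length $\ell(v)$ in the link such that, at each of its nodes $e$, its opening triangle precedes its closing triangle on $\partial D_e$. A closed surface $S$ in a marked complex is \emph{compatible} if the link of each of its vertices in $S$ is a wheel.

Guessing the labels independently could cost a factor $k^{\Theta(k)}$. Planarity of the links lets us avoid this.

\begin{lemma}\label{lem:marking}
In time $2^{\Oh(k)}n^{\Oh(1)}$ we can list marked subcomplexes of $\K$ such that every closed surface $S\subseteq\K$ with at most $k$ triangles is a compatible surface in one of them.
\end{lemma}
\begin{proof}
Order the nodes of each link by Proposition~\ref{prop:order}. We decode a marked subcomplex from a bit string that has a block of $\Oh(k)$ bits for each vertex $v$ and one for each pair $(v,e)$ with $v\in e$. Positive integers $j$ are read in a prefix-free code of length $\Oh(1+\log j)$, and meaningless data are replaced by default values.

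The block of $v$ gives $\ell(v)$. The first bit of the block of $(v,e)$ selects one of the alternatives in (M2). The following bits give a sign and two integers $r,j$. Processing the link in order, we set $\lambda_v(e)=\lambda_v(e')\pm r$, where $e'$ is the $j$th element of $\reach_r(e)$. We delete the triangles that violate (M1). Each end of an edge $e$ now proposes a type for each remaining triangle at $e$. We delete the triangles for which two such proposals disagree. What is left is marked.

Consider a vertex $v$ of $S$, whose link in $S$ is a cycle $Z$ of length $d$. Prescribe $\ell(v)=d$ and fix a direction of $Z$. For each node $e$ of $Z$ except the earliest, let $r(e)$ be the distance along $Z$ to a nearest earlier node $e'$. Then $e'\in\reach_{r(e)}(e)$. By prescribing $\Oh(1+\log r(e))$ bits we can therefore make $\lambda_v(e)-\lambda_v(e')$ equal to the signed distance from $e'$ to $e$ along $Z$. Whatever the other bits are, the labels then increase by one at each step of $Z$. The nodes with $r(e)\ge2^i$ are at pairwise distance at least $2^i$ on $Z$, so there are at most $d/2^i$ of them. Hence
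\[
\sum_e\bigl(1+\lfloor\log_2r(e)\rfloor\bigr)\le\sum_{i\ge0}d/2^i=2d.
\]
One more bit for each node $e$ of $Z$ makes the earlier of the two triangles of $S$ at $e$ opening and the later one closing.

The degrees in $S$ sum to at most $3k$, so we have prescribed $\Oh(k)$ bits altogether. It suffices to decode the strings given by Proposition~\ref{prop:nss}(a).
\end{proof}

In the next two subsections we assume that $\K$ is marked.

\subsection{A generic normal surface}

Let $\C$ be the cone of all real vectors $x=(x_t)$, indexed by the triangles, such that for every vertex $v$ the restriction of $x$ to the triangles at $v$ is a nonnegative combination of indicator vectors of wheels at $v$. It contains the indicator vector $\one_S$ of every compatible surface $S$.

For an integer vector $x\in\C$, choose $x_t$ points inside each $I_t$. On $\partial D_e$ these points inherit the types of their triangles. They form a balanced string of parentheses, because each wheel through $e$ has an opening triangle followed by a closing one. Join matching parentheses by straight \emph{chords} of $D_e$. This is the only way to match each opening point to a later closing point without crossings. Each chosen point $p\in I_t$ also gives a \emph{strand} $[0,1]\times\{p\}$ in each of the three bands of $t$. By (M2), the strands and chords on $\Sigma_v$ form disjoint directed simple closed curves.

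We call this structure $F(x)$. It describes a possibly disconnected surface whose triangles, edges and vertices are the points, chords and curves.

\begin{lemma}\label{lem:curves}
Every curve of $F(x)$ on $\Sigma_v$ has exactly $\ell(v)$ strands. Thus it passes each label exactly once.
\end{lemma}
\begin{proof}
Multiplying $x$ by a positive integer replaces each curve by parallel copies. So we may assume that the restriction of $x$ to $v$ is a sum of wheels. A \emph{routing} matches, in each disk on $\Sigma_v$, the opening points bijectively to later closing points, possibly with crossings, in such a way that all resulting closed curves have $\ell(v)$ strands. Distributing the strands among the wheels gives a routing. Number the points on each disk consecutively, and take a routing that maximizes the sum of $(c-a)^2$ over its chords $(a,c)$.

Suppose that two chords $(a,c)$ and $(b,d)$ cross, with $a<b<c<d$. A curve of the routing visits each disk at most once, so these chords lie on two different simple closed curves. As $\Sigma_v$ is a sphere, the two curves also cross in a second disk. Replace the two chords by $(a,d)$ and $(b,c)$, and do the same in the second disk. This exchanges the parts of the two curves between the two disks. By (M1) these parts have equally many strands, so we obtain another routing. The sum increases by $2(b-a)(d-c)>0$ in the first disk, and likewise in the second, a contradiction. Hence the routing has no crossings, and its curves are those of $F(x)$.
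\end{proof}

A \emph{flag} of $\K$ is a triple $(t,e,v)$ with $v\in e\subset t$. A flag of $F(x)$ is a triple $(p,e,v)$, where $p$ is a chosen point of $I_t$; it \emph{projects} to $(t,e,v)$. There are three \emph{moves} on the flags of $F(x)$:
\begin{itemize}
\item move 0 replaces $v$ by the other end of $e$;
\item move 1 replaces $e$ by the other edge of $t$ at $v$;
\item move 2 replaces $p$ by the other end of its chord in $D_e$.
\end{itemize}
The same moves act on the flags of a triangulated closed surface, where move 2 passes to the other triangle at $e$. A word $w$ over $\{0,1,2\}$ and a starting flag of $F(x)$ determine a sequence of flags. Its projection to $\K$ is a \emph{$w$-trace} of $F(x)$.

\begin{lemma}\label{lem:traces}
Let $w$ be a word of length at most $L$, and let $x$ range over the integer vectors in $\C$.
\begin{enumerate}
\item[(a)] Whether a given sequence of flags is a $w$-trace of $F(x)$ depends only on the signs at $x$ of the integer linear forms with coefficients of absolute value at most $4L+4$.
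\item[(b)] Given $w$ and $x$ in binary, the $w$-traces of $F(x)$ can be listed in polynomial time.
\end{enumerate}
\end{lemma}
\begin{proof}
Give the points of $I_t$ the coordinates $\frac12,\frac32,\dots,x_t-\frac12$. The \emph{depth} at an unchosen position of $\partial D_e$ is the number of opening points before it minus the number of closing points before it. The depth of a chosen point is the mean of the depths just before and just after it. In a gap between intervals, the depth is a linear form in $x$ with coefficients in $\{0,\pm1\}$. The point of $I_t$ with coordinate $y$ has depth $d(x)\pm y$ for such a form $d$. An opening point of $I_t$ is matched to a closing point of $I_{t'}$ exactly when $t$ precedes $t'$, the two depths are equal, and every gap between $I_t$ and $I_{t'}$ has larger depth.

Fix a sequence of flags of $\K$. We may assume that it has the incidences, types and orders that $w$ requires, as otherwise it is never a trace. Let $y$ be the coordinate of the starting point. The equations between depths express each later coordinate as $\pm y$ plus an integer form with coefficients bounded by $2L$. The sequence is realized if and only if all these coordinates lie in their ranges $(0,x_t)$ and the inequalities for the gaps hold. Each of these conditions has the shape $f_i(x)<y$ or $y<g_j(x)$, for integer forms with coefficients bounded by $2L+2$. A half-integer solution exists if and only if $g_j(x)-f_i(x)>0$ for all $i,j$. This proves (a).

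For (b), run $w$ from all flags of $F(x)$ at once, and group the current flags by their trace so far. Since moves are bijections, the groups partition the flags. By the previous paragraph each group consists of consecutive points over one flag of $\K$, so we can store it by its endpoints. Moves 0 and 1 split no group. Move 2 splits a group only where the triangle at the other end of the chord changes, and there are $\Oh(n^2)$ such places in total. So each move adds $\Oh(n^2)$ groups, and the depth formulas update them in polynomial time.
\end{proof}

\begin{lemma}\label{lem:generic}
In time polynomial in $n$ and $L$ we can compute an integer vector $x\in\C$ such that, for every compatible surface $S$ and every word $w$ of length at most $L$, the surfaces $F(x)$ and $F(x+\one_S)$ have the same $w$-traces.
\end{lemma}
\begin{proof}
Fix a vertex $v$ and a triangle $t_0$ going from label 0 to label 1 in its link. The wheels through $t_0$ are the paths from $t_0$ to a second copy of $t_0$ in an acyclic digraph. Its other nodes are the triangles at $v$ that do not start at label 0, and it has an arc from $t$ to $t'$ if $t$ ends at the node where $t'$ starts and the opening one of the two precedes the closing one there. Nonnegative combinations of such paths are flows. Hence $\C\cap\{\sum_tx_t\le1\}$ is the projection of a polytope with an explicit description of polynomial size.

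We find integer vectors $x^1,\dots,x^r\in\C$ that span the linear hull of $\C$ as follows. Take a basis of the linear forms vanishing on the vectors found so far, and maximize and minimize each of them over the polytope. If some optimum is nonzero, add an integer multiple of the projection of an optimal vertex, and repeat. There are at most $n$ rounds, and vertices of the polytope have polynomial bit-size.

Put $b=4L+4$, choose integers $M>b\max_i\|x^i\|_1$ and $q>bn$, and let
\[
x=q\sum_{i=1}^rM^ix^i.
\]
Let $f$ be an integer form with coefficients bounded by $b$. If $f(x)=0$, then all $f(x^i)$ vanish, because they are integers of absolute value less than $M$. In that case $f$ vanishes on $\C$, and so at $x+\one_S$. If $f(x)\ne0$, then $|f(x)|\ge q>|f(\one_S)|$. In both cases $f$ has the same sign at $x$ and at $x+\one_S$. Now apply Lemma~\ref{lem:traces}(a).
\end{proof}

\subsection{Cutting a solution along the normal surface}

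Fix $x$ as in Lemma~\ref{lem:generic} for a sufficiently large $L=\Oh(k^2)$. Let $S$ be a compatible surface with at most $k$ triangles, and write $F=F(x)$ and $F'=F(x+\one_S)$. The constructions involving $S$ serve only the analysis.

For each triangle $t$ of $S$, add one new point anywhere inside $I_t$. For each edge $e$ of $S$, join the two new points on $\partial D_e$ by a chord $s_e$. For each vertex $v$ of $S$, the new strands and chords form a directed simple closed curve $s_v$ on $\Sigma_v$ that passes each label once. The chords of $F$ cut $s_e$ into \emph{segments}. The curves of $F$ cut $\Sigma_v$ into \emph{faces}, and the adjacency graph of these faces is a tree.

Let $s_e$ run from the opening point $a$ to the closing point $d$, so that $a<d$. A chord $(o,c)$ of $F$ crosses $s_e$ if the interval from $o$ to $c$ contains exactly one of $a,d$. An interval containing only $a$ and one containing only $d$ cannot be nested, so they are disjoint. Therefore:
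\begin{enumerate}
\item[$(*)$] Going from $a$ to $d$, the chord $s_e$ first leaves the chords that enclose $a$, passing to their side containing the base point. It then enters the chords that enclose $d$, passing to their other side.
\end{enumerate}

\begin{lemma}\label{lem:sum}
The chords of $F'$ are obtained, up to straightening, by smoothing all crossings in accordance with the directions. In particular, each segment lies on a chord of $F'$. Segments in the same face of $\Sigma_v$ lie on the same curve of $F'$.
\end{lemma}
\begin{proof}
Let $(o_1,c_1),\dots,(o_m,c_m)$ be the chords crossed by $s_e$, in order, and put $o_0=a$ and $c_{m+1}=d$. Smoothing gives disjoint arcs from $o_i$ to $c_{i+1}$ for $0\le i\le m$, each containing one segment. All $c_j$ exceed $a$, and all $o_j$ are less than $d$. By $(*)$, for each $i$ we have $o_i\le a$ or $c_{i+1}\ge d$. Hence $o_i<c_{i+1}$. So we get a matching of opening points to later closing points without crossings, which must be that of $F'$.

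Now follow $s_v$ inside a face until it leaves by crossing a curve $W$ of $F$. As the faces form a tree, $s_v$ next returns to this face at its next crossing with $W$. By Lemma~\ref{lem:curves}, both $s_v$ and $W$ pass through the labels once, in the same cyclic order, and they cross at most once in each disk. So the next crossing along $s_v$ is also the next crossing along $W$. The smoothed curve therefore turns from $s_v$ onto $W$, and turns back onto $s_v$ exactly where $s_v$ re-enters the face. Thus it contains all parts of $s_v$ in that face.
\end{proof}

We now draw the crossings on $S$. Decompose $S$ into a disk around each vertex $v$, a rectangle along each edge $e$, and the remaining middle part of each triangle. Identify the boundary of the disk with $s_v$ and the rectangle with $[0,1]\times s_e$. For each crossing point $z\in s_e$ draw the line $[0,1]\times\{z\}$. These lines cut the rectangle into \emph{strips}, one for each segment.

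The curve $s_v$ describes a closed walk in the tree of faces. Unless this walk is trivial, it has two consecutive steps that cross the same curve of $F$ in opposite directions. Join these two crossing points by an arc in the disk around $v$, remove the two steps, and repeat. The arcs can be drawn disjointly, and they cut the disk into \emph{cells}. By construction, the parts of $s_v$ on the boundary of one cell lie in one face of $\Sigma_v$.

The lines and arcs form a system $\Lambda$ of disjoint simple closed curves on $S$. Let $R$ be the graph whose vertices are the cells and whose edges are the strips, and let $\pi$ be its projection to the 1-skeleton of $S$. The middle part of a triangle is surrounded by a cycle of three cells and three strips. So the components of $R$ correspond to the components of $S\setminus\Lambda$.

A connected subgraph $Y$ of $R$ is \emph{thin} if it has at most two strips over each edge of $S$. A set of vertices of $S$ is \emph{traceable} if it is contained in $\pi(Y)$ for some thin $Y$.

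\begin{lemma}\label{lem:thin}
Let $Y$ be a connected subgraph of $R$. If every cycle of $\pi(Y)$ is contractible in $S$, then $Y$ is thin.
\end{lemma}
\begin{proof}
The new point in $I_t$, the chord $s_e$ in $D_e$, and the curve $s_v$ in $\Sigma_v$ each have two sides. The thickening identifies these sides consistently for incident simplices. So on the universal cover $\widetilde S$ we can choose a \emph{positive} side consistently over all simplices. We lift $\Lambda$ and $R$ to $\widetilde S$.

At a lift of $v$, orient $\Sigma_v$ so that the positive side of $s_v$ is on its left. Call the left side of each curve of $F$ its \emph{upper} side. By (M2), the chords in a disk $D_e$, including $s_e$, are directed either all from opening to closing or all from closing to opening. Thus the base point is on the left of all of them or on the right of all of them. It follows that the base point is on the upper side of a chord of $F$ if and only if it is on the positive side of $s_e$. This condition is the same at both ends of the lifted edge, so each line in its rectangle has a well-defined upper side.

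An arc in a vertex disk separates two cells that belong to the two faces along one curve of $F$. So the upper sides also agree along the arcs, and each lifted curve of $\Lambda$ has an upper side. Since $\widetilde S$ is simply connected, we can give the complementary regions integer \emph{heights} that increase by one whenever a curve is crossed toward its upper side. By $(*)$, the heights of the strips in one rectangle form at most two strictly monotone runs. Each height therefore occurs at most twice in a rectangle.

By assumption $\pi(Y)$ lifts isomorphically to $\widetilde S$. The corresponding lift of $Y$ is connected, so all its strips have the same height. Hence $Y$ is thin.
\end{proof}

\begin{lemma}\label{lem:tree}
If $S$ is a sphere, it has a tree decomposition in which every bag is traceable.
\end{lemma}
\begin{proof}
By the Jordan curve theorem, the adjacency graph of the components of $S\setminus\Lambda$ is a tree. The bag of a component consists of the vertices whose disks meet it. Since a disk is connected, the bags containing a vertex form a subtree. Any strip over an edge puts its two ends in a common bag. Each bag is the vertex set of $\pi(Y)$ for a component $Y$ of $R$, and $Y$ is thin by Lemma~\ref{lem:thin}.
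\end{proof}

The next lemma lists the images of traceable sets without knowledge of $S$.

\begin{lemma}\label{lem:list}
Let $T$ be a triangulated closed surface with at most $k$ triangles. In time $2^{\Oh(k)}n^{\Oh(1)}$ we can compute a list $\LL$ of partial maps from $V(T)$ to $V(\K)$ with the following property. If $\varphi$ is an isomorphism from $T$ to a compatible surface $S$ and $\varphi(A)$ is traceable, then $\varphi|_A\in\LL$.
\end{lemma}
\begin{proof}
A \emph{shape} is a connected graph obtained as follows. Draw zero, one or two parallel copies of each edge on $T$. At each vertex choose a noncrossing partition of the incident copies, and split the vertex into one vertex for each class. A cyclically ordered set of size $j$ has at most $4^j$ noncrossing partitions. So there are at most
\[
3^{|E(T)|}\prod_{v\in V(T)}4^{2\deg v}=2^{\Oh(k)}
\]
shapes, and we can list them in time $2^{\Oh(k)}$.

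For each shape choose a walk with $\Oh(k)$ edges that visits all its vertices, and let $v_0,e_1,v_1,e_2,\dots$ be the projection of this walk to $T$. We turn it into a word $w$ by moving a flag of $T$. Start with a flag containing $e_1$ and $v_0$. Apply move 0, which brings us to $v_1$. Repeat the pair of moves $1,2$ until the edge of the flag is $e_2$. Apply move 0 again, and so on. The word has length $\Oh(k^2)$, which fixes our choice of $L$.

List the $w$-traces of $F$ by Lemma~\ref{lem:traces}(b). Each trace assigns a vertex of $\K$ to each $v_i$. Whenever this defines a partial map on $V(T)$, put all its restrictions in $\LL$. Also add all maps defined on at most one vertex. This takes the stated time.

For correctness, identify $T$ with $S$ through $\varphi$, and let $Y$ be a thin subgraph with at least one edge. The cells in a vertex disk are disjoint and connected, so they partition the strips of $Y$ without crossings. Hence $Y$ is one of the shapes. Let $w$ be its word.

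Given a flag $(t,e,v)$ of $S$ and a strip over $e$, define their \emph{companion} to be the flag $(p,e,v)$ of $F'$, where $p$ lies on the chord containing the segment of that strip and has the same type at $e$ as $t$. Run $w$ in $S$ and in $F'$ simultaneously, starting in $F'$ from the companion of the initial flag and the first strip of the walk. Move 0 takes companions to companions.

Suppose the walk next passes through a cell at $v_i$, from a strip over $e_i$ to a strip over $e_{i+1}$. By (M2), the triangles of the two current flags are both outgoing or both incoming at $e_i$. Each pair of moves $1,2$ preserves this, and changes both labels by $+1$ in the first case and by $-1$ in the second. So when the flag of $S$ reaches $e_{i+1}$, the flag of $F'$ has moved along its curve to a chord with label $\lambda_{v_i}(e_{i+1})$. By Lemma~\ref{lem:sum}, this curve contains the segment of the next strip. By Lemma~\ref{lem:curves}, it has only one chord with that label. So the flag of $F'$ is the companion for the next strip.

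By induction, $F'$ has a $w$-trace that visits exactly the vertices $v_0,v_1,\dots$ of $S$ in turn. By Lemma~\ref{lem:generic} it is also a $w$-trace of $F$. Thus $\LL$ contains the restriction of $\varphi$ to every set of vertices of $\pi(Y)$.
\end{proof}

\subsection{Assembling the sphere}

It remains to glue partial maps along a tree decomposition that we do not know. As in~\cite{BCKP}, injectivity comes from color-coding~\cite{AYZ}.

\begin{lemma}\label{lem:dp}
Let $T$ be a complex with at most $k$ vertices, and let $\LL$ be a list of partial maps from $V(T)$ to $V(\K)$. Suppose that there are an injective simplicial map $\varphi\colon T\to\K$ and a tree decomposition of $T$ with $\varphi|_B\in\LL$ for every bag $B$. Then, given only $T$, $\K$ and $\LL$, we can find a subcomplex isomorphic to $T$ in time $2^{\Oh(k)}(n+|\LL|)^{\Oh(1)}$.
\end{lemma}
\begin{proof}
Trying all maps from Proposition~\ref{prop:nss}(b), we may assume that $V(\K)$ is colored with $|V(T)|$ colors and that the vertices of $\varphi(T)$ have distinct colors. A \emph{partial solution} is a simplicial map $\psi\colon T[U]\to\K$ under which the vertices of $U$ receive distinct colors. A \emph{signature} of $\psi$ consists of $U$, the set of colors used, and a member of $\LL$ that is a restriction of $\psi$. There are at most $4^k|\LL|$ signatures, and we store at most one partial solution for each.

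Begin by storing the members of $\LL$ that are partial solutions. Whenever the union of two stored maps is a partial solution, store it under each of its signatures that is still vacant. This process stabilizes within the stated time.

Root the tree decomposition. Consider a node with bag $B$, and let $U$ be the union of the bags in its subtree. We claim that the signature consisting of $U$, the colors of $\varphi(U)$, and $\varphi|_B$ gets filled. Start from $\varphi|_B$ and add the subtrees of the children one at a time. Let $\psi_1$, with domain $U_1$, be the entry obtained so far. Let $\psi_2$, with domain $U_2$, be the entry given by induction for the next child, whose bag is $B'$. Both agree with $\varphi$ on $U_1\cap U_2=B\cap B'$. No edge joins $U_1\setminus U_2$ to $U_2\setminus U_1$, so their union is simplicial. It uses the $|U_1\cup U_2|$ colors of $\varphi(U_1\cup U_2)$, so it is a partial solution with the required signature. The claim follows, and at the root it gives a copy of $T$.
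\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every triangulated sphere arises from a triangulated polygon by gluing its sides in noncrossing pairs. So the triangulated spheres $T$ with at most $k$ triangles can be listed in time $2^{\Oh(k)}$. For each such $T$ and each marked subcomplex from Lemma~\ref{lem:marking}, compute the list of Lemma~\ref{lem:list} and run the procedure of Lemma~\ref{lem:dp}. Accept if a copy of $T$ is found. The total time is $2^{\Oh(k)}n^{\Oh(1)}$.

Any copy found is a solution. Conversely, a solution $S$ is isomorphic to some $T$ and is compatible in some marked subcomplex. For this choice, Lemmas~\ref{lem:tree} and~\ref{lem:list} give the hypothesis of Lemma~\ref{lem:dp}, so the algorithm accepts.
\end{proof}

\section{Finding other surfaces}\label{sec:genus}

Only Lemma~\ref{lem:tree} and the enumeration of $T$ used that $S$ is a sphere. On other surfaces the regions of $S\setminus\Lambda$ need not form a tree, and a region may wind around $S$ many times. We keep the notation of Section~\ref{sec:algorithm}, and write $\beta_1$ for the first Betti number over $\ZZ_2$.

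We use the following standard fact. Cut a compact 2-manifold $N$ along disjoint simple closed curves and properly embedded arcs. The \emph{dual graph}, which has a node for each region and an edge for each two-sided curve or arc, is a retract of $N$. So it becomes a forest after deleting at most $\beta_1(N)$ edges, and also after deleting at most $\beta_1(N)$ nodes.

\begin{lemma}\label{lem:genus}
A compatible surface $S$ of Euler genus $g$ has a tree decomposition in which every bag is a union of at most $4g+1$ traceable sets.
\end{lemma}
\begin{proof}
Take a maximal family $\gamma_1,\dots,\gamma_m$ of vertex-disjoint noncontractible cycles of $S$ whose vertex sets are traceable, and cut $S$ along them into \emph{pieces}. Each piece borders at most $g$ of the cycles. This is clear if $m=0$. If some piece is a disk, its boundary must double cover a one-sided cycle, and then $g=m=1$. Otherwise all pieces have nonpositive Euler characteristic, and these sum to $2-g$. A piece with $b$ boundary circles then satisfies $2-g\le\chi\le2-b$.

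Fix a piece, and let $A$ be its set of interior vertices. We claim that every component of $\pi^{-1}(S[A])$ is thin. If not, grow a connected subgraph of it edge by edge until it first fails to be thin. By Lemma~\ref{lem:thin}, its projection contains a noncontractible cycle. The last edge added did not change the projection, so this cycle is traceable. This contradicts the maximality of the family.

Next, $\beta_1(S[A])\le2g$. We may assume $A\ne\emptyset$. The complement of $S[A]$ in $S$ deformation retracts to $S[V(S)\setminus A]$. Each component of the latter contains a neighbor of $A$, and hence one of the cycles bordering the piece. So the complement has at most $g$ components. By duality, this number is the dimension of $H_2(S,S[A];\ZZ_2)$. The exact sequence $H_2(S,S[A])\to H_1(S[A])\to H_1(S)$ gives the bound.

Let $N$ be the union of the disks, rectangles and middle parts of the simplices of $S[A]$. It is homotopy equivalent to $S[A]$. The regions of $N\setminus\Lambda$ correspond to the components of $\pi^{-1}(S[A])$. Give them bags as in Lemma~\ref{lem:tree}; these are traceable. Delete at most $2g$ nodes of the dual graph to leave a forest, add their bags to all the others, and join the forest into a tree, using a single node if it is empty. Then add the bordering cycles to all bags. This is a tree decomposition of the closure of the piece in $S$, with at most $3g+1$ traceable sets per bag.

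Finally, join the decompositions of the pieces along a spanning tree of the dual graph of $\gamma_1,\dots,\gamma_m$ in $S$. At most $g$ edges of this graph are not in the tree. Add the corresponding cycles to all bags.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
A triangulation of Euler genus $g$ is a triangulated polygon glued onto a map with one face. Such a map is described by a plane tree and $g$ further, possibly twisted, edges. So the triangulations $T$ of the given surface with at most $k$ triangles can be listed in time $2^{\Oh(k)}k^{\Oh(g)}$. Proceed as for Theorem~\ref{thm:main}, but replace $\LL$ by the list of all consistent unions of at most $4g+1$ of its members. Lemma~\ref{lem:genus} gives correctness, and the time is $(2^kn)^{\Oh(g+1)}$.

For the lower bound we use \textsc{Partitioned Subgraph Isomorphism}. Given a connected graph $H$ with $h$ edges and a homomorphism $G\to H$, it asks for a subgraph of $G$ that is mapped isomorphically onto $H$. Marx~\cite{Marx} showed that ETH excludes time $f(h)|G|^{o(h/\log h)}$.

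Build an orientable surface $T$ from the following \emph{parts}: a sphere with $\deg a$ holes for each vertex $a$ of $H$, and a tube for each edge. Its Euler genus is at most $2h$. Triangulate it with $k=\Oh(h)$ triangles so that, in each part, every simplex not on the boundary has an interior vertex, and some interior vertex, the \emph{center}, has no neighbor on the boundary. For each vertex and each edge of $G$ take a copy of the corresponding part, and glue incident copies as in $T$. For each part, identify the centers of all its copies. Call the result $\K$.

A closed surface in $\K$ is a union of copies and has at most one copy of each part. Having no boundary, it has exactly one copy of each part, and copies of adjacent parts are glued together. So the closed surfaces in $\K$ are precisely the copies of $T$ that come from solutions.

To thicken $\K$, take the product of each copy with an interval and a solid torus around each gluing circle. Attach the products to the solid tori along disjoint longitudinal annuli. At an identified center, draw the link, which is a disjoint union of cycles, on a single sphere. This embeds $\K$ in a 3-manifold. As $k=\Oh(h)$ and $g\le2h$, the lower bound follows.
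\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under ETH, the complexity of \twosphere is now known in every ambient dimension, up to the constants in the exponents. It is $2^{\Theta(k)}n^{\Oh(1)}$ in dimension three, and from dimension four on the bound of~\cite{BCKP} is optimal. Theorem~\ref{thm:four} also shows that planarity of the links alone does not help. Our algorithm needs the two ends of an edge to see the triangles around it in the same order.

Several questions remain. We have not optimized the polynomial factor, and it would be interesting to avoid linear programming and reach time nearly linear in $n$. Theorem~\ref{thm:genus} leaves a gap of $\log g$ in the exponent of $n$. Finally, our algorithm does not distinguish spheres that bound a ball in the ambient manifold from those that do not. Finding a small sphere of the second kind is the variant most relevant to prime decomposition, and we leave it open.

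\begin{thebibliography}{99}

\bibitem{AHT} I.~Agol, J.~Hass and W.~Thurston. The computational complexity of knot genus and spanning area. \emph{Trans. Amer. Math. Soc.} 358:3821--3850, 2006.

\bibitem{AYZ} N.~Alon, R.~Yuster and U.~Zwick. Color-coding. \emph{J. ACM} 42:844--856, 1995.

\bibitem{AKW} A.~Anand, E.~Kipouridis and K.~W\k{e}grzycki. Counting over unbreakable decompositions: a single-exponential parameterized algorithm for Minimum Bisection. arXiv:2611.08202, 2026.

\bibitem{Barchechat} A.~Barchechat. Minimal triangulations of reducible 3-manifolds. arXiv:math/0307302, 2003.

\bibitem{BBNV} M.~Black, N.~Blaser, A.~Nayyeri and E.~R. V{\aa}gset. ETH-tight algorithms for finding surfaces in simplicial complexes of bounded treewidth. arXiv:2203.07566, 2022.

\bibitem{BFR} T.~Bl\"asius, S.~D. Fink and I.~Rutter. Synchronized planarity with applications to constrained planarity problems. \emph{Proc. ESA}, 2021. arXiv:2007.15362.

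\bibitem{BCKP} B.~Burton, S.~Cabello, S.~Kratsch and W.~Pettersson. The parameterized complexity of finding a 2-sphere in a simplicial complex. arXiv:1802.07175, 2018. Preliminary version in \emph{Proc. STACS}, 2017.

\bibitem{BH} B.~A. Burton and A.~He. On the hardness of finding normal surfaces. arXiv:1912.09051, 2019.

\bibitem{book} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{FR} S.~D. Fink and I.~Rutter. Constrained planarity in practice: engineering the synchronized planarity algorithm. arXiv:2310.20632, 2023.

\bibitem{FT} R.~Fulek and C.~D. T\'oth. Atomic embeddability, clustered planarity, and thickenability. arXiv:1907.13086, 2019.

\bibitem{Haken} W.~Haken. Theorie der Normalfl\"achen. \emph{Acta Math.} 105:245--375, 1961.

\bibitem{HOQRS} J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich and S.~Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. \emph{European J. Combin.} 66:129--144, 2017. arXiv:1602.09052.

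\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63:512--530, 2001.

\bibitem{Ivanov} S.~Ivanov. Answer on MathOverflow, as cited in~\cite{BCKP}.

\bibitem{Kumabe} S.~Kumabe. Single-exponential FPT algorithms for Minimum Bisection and Matching Cut via a new unbreakable decomposition. arXiv:2611.05982, 2026.

\bibitem{Marx} D.~Marx. Can you beat treewidth? \emph{Theory Comput.} 6:85--112, 2010.

\bibitem{NSS} M.~Naor, L.~J. Schulman and A.~Srinivasan. Splitters and near-optimal derandomization. \emph{Proc. FOCS}, 182--191, 1995.

\end{thebibliography}

\end{document}
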